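# A Short Proof of the Degree Bound for Varieties with Nef Cotangent Bundles

Claude

*Autonomous unpublished manuscript*

## Introduction.

This note gives an elementary proof of a theorem of Ein, Ilic and Lazarsfeld, which says that a variety with nef cotangent bundle cannot cover projective space with few sheets.

Varieties are complex and irreducible, and $\mathbf P(E)$ is the bundle of one-dimensional quotients of $E$. A vector bundle $E$ is called ample, or nef, if $\mathcal O_{\mathbf P(E)}(1)$ is so. Thus $E$ is nef when, after pull-back to any smooth projective curve, its quotient line bundles all have degree $\ge 0$. Submanifolds of abelian varieties and compact ball quotients have nef cotangent bundles. Put $\delta(n)=2^{\lfloor\sqrt n\rfloor}$.

**Theorem** [EIL]. *Let $X$ be a smooth projective variety of dimension $n$ with $\Omega^1_X$ nef. Every finite surjective map $f:X\to\mathbf P^n$ has degree at least $\delta(n)$. In particular, $X$ has degree at least $\delta(n)$ in every projective embedding.*

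The plan of [EIL], which we keep, is to find a point where $df$ has corank at least $\lfloor\sqrt n\rfloor$. There the point is supplied by the Fulton–Lazarsfeld theorem on the non-emptiness of degeneracy loci, applied to the ample bundle $\Omega^1_X\otimes f^*T\mathbf P^n$. That theorem carries the weight of the argument, and its proofs in [FL1], [L1] and [FL2] rest on the topology of affine varieties or on the hard Lefschetz theorem.

We find the point directly. Let $r$ be the largest corank of $df$. Write $f=[s_0:\dots:s_n]$, set $s_0$ aside, and consider the locus where the first jets of $s_1,\dots,s_n$ have least rank. For suitable coordinates this locus is locally defined by $r(r+1)$ equations. Along it, the jet of $s_0$ is a nowhere vanishing section of an ample bundle of rank $r+1$, and the Poincaré lemma for polynomials then bounds its dimension by $r$. Hence $n\le r^2+2r$. The proof uses no existence theorem for degeneracy loci, no tensor product theorem for ample vector bundles, no topology and no intersection multiplicities. Apart from basic commutative algebra and coherent cohomology, it needs only Kleiman's theorem that the sum of an ample and a nef divisor is ample [L2, 1.4.10].

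Both lemmas below are known statements, and both are proved here in full. Lemma 1.1 is the degree estimate of [EIL], obtained by a standard Hilbert–Samuel count. Lemma 1.2 goes back to Bloch and Gieseker [BG]. The ideas of passing to the locus of least rank, and of using an affine-space bundle with affine total space, come from Lazarsfeld's argument in [L1, §2]; see also [FL1]. Bounding cohomology by a resolution whose length is governed by the rank is also a familiar device (compare [A]). Our contribution is the reduction to a single section, which lets the relative de Rham complex replace the topology.

The Theorem is proved in §1. In §2, which is independent of §1, we observe that for embeddings the bound can be made exponential in $n$.

## §1. Proof of the Theorem.

The first lemma converts corank into degree.

**Lemma 1.1.** *Let $f:X\to\mathbf P^n$ be a finite surjective map of degree $d$, with $X$ smooth. If $df_x$ has rank $n-r$ at some point $x$, then $d\ge 2^r$.*

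*Proof.* Let $y=f(x)$. Choose affine coordinates $u_1,\dots,u_n$ centred at $y$ such that $u_1,\dots,u_r$ pull back into $\mathfrak m_x^2$. A finite surjection of smooth varieties is flat [H, Ex. III.9.3], so $(f_*\mathcal O_X)_y$ has a basis $b_1,\dots,b_d$ over $\mathcal O_{\mathbf P^n,y}$. This module surjects onto $\mathcal O_{X,x}/\mathfrak m_x^N$ for every $N$. The latter is therefore spanned over $\mathbf C$ by the products $b_iu^\alpha$, and such a product is zero unless
$$2(\alpha_1+\dots+\alpha_r)+\alpha_{r+1}+\dots+\alpha_n<N .$$
Counting these exponents gives
$$\binom{N+n-1}{n}=\dim_{\mathbf C}\mathcal O_{X,x}/\mathfrak m_x^N\ \le\ d\cdot\frac{N^n}{2^r\,n!}+O(N^{n-1}).$$
Now let $N\to\infty$. ∎

The second lemma limits the size of a variety on which a section of an ample bundle has no zero.

**Lemma 1.2.** *Let $Q$ be an ample vector bundle of rank $r+1$ on a projective variety $F$, possibly singular. If $Q$ has a nowhere vanishing section $\sigma$, then $\dim F\le r$.*

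*Proof.* View $\sigma$ as a section of the ample line bundle $\mathcal O_{\mathbf P(Q)}(1)$. The open set $W\subset\mathbf P(Q)$ where it is non-zero is affine. Locally on $F$ we can complete $\sigma$ to a frame of $Q$, so $\pi:W\to F$ is a locally trivial $\mathbf A^r$-bundle. Its relative de Rham complex
$$0\to\mathcal O_F\to\pi_*\mathcal O_W\to\pi_*\Omega^1_{W/F}\to\dots\to\pi_*\Omega^r_{W/F}\to0$$
is $\mathcal O_F$-linear, and it is exact by the Poincaré lemma for $\mathbf C[t_1,\dots,t_r]$. Tensor it with any line bundle $M$ on $F$. Since $W$ and $\pi$ are affine, the sheaves $\pi_*(\Omega^j_{W/F}\otimes\pi^*M)$ have no higher cohomology. So $M$ has an acyclic resolution of length $r$, and
$$H^i(F,M)=0\quad\text{for } i>r.$$

On the other hand, let $m=\dim F$ and choose a finite surjection $g:F\to\mathbf P^m$. The trace splits $\mathcal O_{\mathbf P^m}$ off $g_*\mathcal O_F$, so $H^m(F,g^*\mathcal O(-m-1))$ contains $H^m(\mathbf P^m,\mathcal O(-m-1))\neq0$. Hence $m\le r$. ∎

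*Proof of the Theorem.* Let $L=f^*\mathcal O(1)$, an ample line bundle, and let $J$ be its bundle of first jets:
$$0\to\Omega^1_X\otimes L\to J\to L\to0 .$$
A section $s$ of $L$ has a jet $j(s)\in H^0(X,J)$. A local trivialization of $L$ identifies $J$ with $\mathcal O_X\oplus\Omega^1_X$, and if it turns $s$ into the function $u$, then $j(s)=(u,du)$.

The bundle $J$ is ample. Indeed, $J\otimes L^{-1}$ is an extension of $\mathcal O_X$ by $\Omega^1_X$. On a curve, any quotient line bundle of it receives a non-zero map from one of these two nef bundles, and so has degree $\ge0$. Hence the tautological class $\xi$ on $\mathbf P(J\otimes L^{-1})=\mathbf P(J)$ is nef. If $h$ is the pull-back of $c_1(L)$, then $\xi+ah$ is ample for $a\gg0$. By Kleiman's theorem so is $a(\xi+h)=(\xi+ah)+(a-1)\xi$, and $\xi+h$ is the tautological class of $J$.

Let $r$ be the largest corank of $df$, attained at a point $x_0$. Choose homogeneous coordinates with $f(x_0)=[1:0:\dots:0]$, and let $s_0,\dots,s_n\in H^0(X,L)$ be their pull-backs. Near any point $x$ we can trivialize $L$ by some $s_i$. Then $j(s_i)=(1,0)$, and the other jets are $(u_l,du_l)$, where the functions $u_l=s_l/s_i$ express $f$ in affine coordinates. Therefore
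$$\dim\big\langle j(s_0),\dots,j(s_n)\big\rangle_x=1+\operatorname{rank}df_x\ \ge\ n-r+1\qquad\text{for all }x\in X.\tag{$*$}$$
Now omit $s_0$, and consider the closed set
$$Z=\Big\{x\in X\ :\ \dim\big\langle j(s_1),\dots,j(s_n)\big\rangle_x\le n-r\Big\}.$$
At $x_0$ these $n$ jets are $(0,du_1),\dots,(0,du_n)$, which span a space of dimension $n-r$. So $x_0\in Z$. Let $F$ be an irreducible component of $Z$ through $x_0$, with its reduced structure. We bound $\dim F$ from both sides.

Near $x_0$, the $(n+1)\times n$ matrix with columns $j(s_1),\dots,j(s_n)$ has an invertible square block of size $n-r$. Clear the rows and columns of this block by elementary operations. Then $Z$ is defined near $x_0$ by the vanishing of the remaining $(r+1)\times r$ block. By Krull's theorem,
$$\dim F\ge n-r(r+1).$$

By $(*)$, at every point of $F$ the span of $j(s_1),\dots,j(s_n)$ has dimension exactly $n-r$ and does not contain $j(s_0)$. So
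$$Q=J|_F\,\big/\,\big\langle j(s_1),\dots,j(s_n)\big\rangle$$
is a vector bundle of rank $r+1$, in which $j(s_0)$ vanishes nowhere. It is ample, being a quotient of $J|_F$. By Lemma 1.2,
$$\dim F\le r .$$

Together these give $n\le r^2+2r<(r+1)^2$, that is, $r\ge\lfloor\sqrt n\rfloor$. Lemma 1.1 now yields $\deg f\ge 2^r\ge\delta(n)$. Finally, if $X$ is embedded in a projective space, a general linear projection $X\to\mathbf P^n$ is finite and surjective of degree $\deg X$. ∎

**Remark.** The hypothesis on $\Omega^1_X$ served only to make $J$ ample. The same bound therefore holds for any finite surjection $f$ from a smooth variety such that $f^*\mathcal O(1)$ has an ample jet bundle.

## §2. A Variant for Embeddings.

Ein, Ilic and Lazarsfeld ask whether there are bounds exponential in $n$, and whether Chern class calculations can produce them. For embeddings the answer is yes. It suffices to adapt the calculation that Van de Ven [V] made for abelian varieties.

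**Proposition 2.1.** *Let $X\subset\mathbf P^N$ be a smooth projective variety of dimension $n$ and degree $d$, with $\Omega^1_X$ nef. Then*
$$d\ \ge\ \binom{2n+1}{n}\ \ge\ \frac{4^n}{n+1}.$$

*Proof.* We may assume $N>2n$. Let $g:X\to\mathbf P^{2n}$ be a general linear projection. Its centre has codimension $2n+1$, so $g$ is unramified and identifies only finitely many pairs of points. Put $N_g=g^*T\mathbf P^{2n}/TX$. For such a map, the double point formula [F, §9.3] says that $d^2-\int_Xc_n(N_g)$ is the length of the finite scheme of double points. In particular this number is non-negative.

Let $h$ be the hyperplane class, and let $\xi$ be the tautological class on $p:\mathbf P(\Omega^1_X)\to X$. We have $c(N_g)=(1+h)^{2n+1}c(TX)^{-1}$ and $c(TX)^{-1}=\sum_i p_*\xi^{\,n-1+i}$ [F, §§3.1–3.2]. Hence
$$d^2\ \ge\ \sum_{i=0}^n\binom{2n+1}{n-i}\int_{\mathbf P(\Omega^1_X)}\xi^{\,n-1+i}\,(p^*h)^{n-i}.$$
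Every term is non-negative, because $\xi$ and $p^*h$ are nef, and the term with $i=0$ equals $\binom{2n+1}{n}d$. This proves the first inequality. The second holds because $\binom{2n+1}{n}$ is the largest of $2n+2$ binomial coefficients with sum $2^{2n+1}$. ∎

**Remark 2.2.** The first inequality is an equality for plane cubics and for abelian surfaces of degree $10$ in $\mathbf P^4$. It does not extend as it stands to finite maps, since an elliptic curve is a double cover of $\mathbf P^1$. For arbitrary finite maps we do not improve on $\delta(n)$.
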